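\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Shs}{\mathcal{S}_{hs}}

\begin{document}

\title{An Exact Count of the Metastable States\\ of Sparse Glasses with or without Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the metastable states of any spin system with bounded interactions on a bounded-degree graph without short loops, at any positive temperature and with no average over disorder. To exponential order, the partition function is the sum of the Bethe weights of the pure solutions of the TAP equations, and the entropy of the states is $\beta(F_{hs}-F)$. For these systems this proves the identity proposed by Monasson and settles the question that closes his letter. For an explicit homogeneous ferromagnet we compute this entropy exactly and prove that it jumps from zero at a temperature $T_C>0$, although the free energy is analytic.
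\end{abstract}

\maketitle

The mean-field picture of a glass former is that, below a kinetic temperature $T_C$, the liquid is a mixture of exponentially many long-lived states \cite{kw}. Monasson \cite{mon} proposed to count them by pinning the system to one of its own configurations. He argued that, with or without disorder, their entropy is
\begin{equation}
\Shs=\beta\,(F_{hs}-F),
\label{mon}
\end{equation}
where $F$ is the equilibrium free energy and $F_{hs}$ that of a typical state. He evaluated $\Shs$ approximately for a non-disordered model. He also asked whether, in the glassy phase of such models, the partition function $Z$ equals the sum $Z_{solutions}$ of the weights $e^{-\beta\Gamma}$ of the stationary points of a TAP functional $\Gamma$ \cite{tap}. On sparse graphs these two assertions, with $\Gamma$ the Bethe free energy, became working hypotheses of the cavity method \cite{mp,mm}.

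Rigorous work has gone in two directions. The first relies on disorder. TAP representations are known for Gaussian mean-field spin glasses \cite{subag}, and clusters have been counted or measured in some random constraint problems \cite{csp}. On random regular factor graphs, Coja-Oghlan and Perkins \cite{cp} decompose the Gibbs measure into Bethe states at every temperature. Their states are defined by the decay of two-point correlations and their number grows arbitrarily slowly, so they do not detect an extensive $\Shs$. Shriver \cite{shriver} identifies the typical entropy of a homogeneous extremal tree state on random graphs with its Bethe value. The second direction treats a given sequence of graphs. There the Bethe formula has been proved under uniqueness or monotonicity hypotheses \cite{dms}, and the entropy has been computed under strong spatial mixing \cite{ap}. Placke {\it et al.} \cite{placke} derive lower bounds on $\Shs$ at low temperature from code expansion. They verify their hypotheses for random constructions, and they leave aside whether the cavity value is exact.

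In this letter we prove (\ref{mon}) and $Z_{solutions}=Z$ for every sequence of bounded-degree graphs without short loops. No randomness, symmetry, expansion or hypothesis on replica symmetry breaking is used. The sum must be restricted to solutions that are pure, in a sense defined below, and the equality is false otherwise. We first state and prove the general result, then discuss its meaning, and finally solve an explicit model without disorder.

Consider $N$ spins $\phi_x$, each taking $k$ values, with Hamiltonian $H[\phi]=\sum_a h_a(\phi)$. Each interaction $a$ involves at most $\Delta$ spins, each spin belongs to at most $\Delta$ interactions, and $|h_a|\le J$. We assume that the length of the shortest loop of the spin--interaction graph diverges with $N$. The Gibbs measure at $\beta=1/T$ is $\mu$, and $F=-T\log Z$. Two spins are at distance one if they share an interaction. For large $N$ every ball of fixed radius $R$ is a tree. Its \emph{sphere} consists of the spins at distance $R$ from the centre, and its \emph{interior} of the others. We write $S$, $I$ and $D$ for Shannon entropy, mutual information and relative entropy. Constants $C$ depend only on $k,\Delta,J,\beta$.

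The pinning field needs some care. In \cite{mon}, at $m=1$, the field $\sigma$ is $\phi$ plus Gaussian noise of variance $1/g$. It therefore carries information $O(gN)$ about $\phi$, and an extensive entropy survives the limit $g\to0$ only on a metastable branch \cite{fp}. We make the pinning weak by applying it from far away, as in \cite{bb,ms,mm}. For a configuration $\sigma$ let
\begin{equation}
M^R_x[\sigma]=\mu\big(\phi_x=\cdot\;\big|\;\phi_y=\sigma_y\text{ for all $y$ at distance $\ge R$ from }x\big).
\end{equation}
A \emph{profile} $M=(M_x)$ is a collection of single-spin distributions with all entries at least $e^{-2\beta J\Delta}/k$, a bound obeyed by $M^R[\sigma]$. We put $\|M\|^2=N^{-1}\sum_x|M_x|^2$. A \emph{label} is a random profile $M$, with finitely many values and coupled to $\phi\sim\mu$, such that
\begin{equation}
\lim_{R\to\infty}\limsup_{N\to\infty}\E\|M^R[\phi]-M\|^2=0 .
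\label{label}
\end{equation}
A label thus records the state into which $\phi$ pins the system. We define $\Shs$, up to $o(N)$, as the smallest entropy of a label.

The thermodynamic limit is taken along any sequence for which the numbers $\E\|M^R[\phi]\|^2$ converge for each $R$, to $q_R$ say. Every sequence has such a subsequence. Labels then exist. Indeed $M^R_x[\phi]$ is a backward martingale in $R$, so $\E\|M^R-M^{R'}\|^2\to q_R-q_{R'}$ for $R<R'$. Hence $M=M^{R_N}[\phi]$ satisfies (\ref{label}) if $R_N\to\infty$ slowly enough.

We next define the TAP functional \cite{yfw}. Given $M$, let $M_a=\rho_a\prod_{x\in a}M_x$ be the distribution of the spins of $a$ that has marginals $M_x$ and minimizes $\beta\langle h_a\rangle+\langle\log\rho_a\rangle$. By strict convexity it is the unique distribution with these marginals for which
\begin{equation}
\rho_a(\phi)=\exp\Big[-\beta h_a(\phi)-\sum_{x\in a}\lambda_{ax}(\phi_x)\Big]
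\label{rho}
\end{equation}
for some multipliers $\lambda_{ax}$. By compactness, $\log\rho_a$ is bounded and uniformly continuous in $M$ as long as the entries of $M$ are bounded away from zero. On any subtree,
\begin{equation}
P_M(\phi)=\prod_xM_x(\phi_x)\prod_a\rho_a(\phi)
\end{equation}
is a probability measure, whose averages we denote by $\langle\cdot\rangle_M$. Its marginal on a smaller subtree is again $P_M$. Uniqueness in (\ref{rho}) gives a converse: \emph{a measure on a tree that is proportional to $\prod_ae^{-\beta h_a}$ times positive single-spin factors equals $P_M$, where $M$ is the collection of its marginals.} With $I_a=\langle\log\rho_a\rangle_M\ge0$, set
\begin{equation}
S_B(M)=\sum_xS(M_x)-\sum_aI_a,\qquad \Gamma(M)=\sum_a\langle h_a\rangle_M-T\,S_B(M).
\end{equation}
The function $\Gamma/N$ is bounded and uniformly continuous for $\|\cdot\|$. The gradient of $\beta\Gamma$ with respect to $M_x$ is $f_x=\log M_x-\sum_{a\ni x}\lambda_{ax}$, with the additive constant chosen so that its $k$ entries sum to zero. The TAP equations are $f=0$.

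Let $p^R_x$ be the law of $\phi_x$ under $P_M$ given the sphere of radius $R$ around $x$. The point-to-set correlation of $M$ is
\begin{equation}
c^R_x=\big\langle|p^R_x-M_x|^2\big\rangle_M,\qquad C_R(M)=\frac1N\sum_xc^R_x .
\end{equation}
By the Markov property and Jensen's inequality, conditioning instead on any set of spins of a subtree at distance $\ge R$ from $x$ gives at most $c^R_x$. In particular $C_R$ is non-increasing in $R$. In the interior of a ball, $P_M$ is the Gibbs measure with the extra fields $f$. Hence, for fixed $R$,
\begin{equation}
\frac1N\sum_x\big\langle|M^R_x[\phi]-M_x|^2\big\rangle_M=C_R(M)+O(\|f(M)\|).
\label{link}
\end{equation}
A sequence $\cM=(\cM_N)$ of sets of profiles is a \emph{family of pure solutions} if
\begin{equation}
\lim_{N\to\infty}\sup_{M\in\cM_N}\|f(M)\|=0,\qquad
\lim_{R\to\infty}\limsup_{N\to\infty}\sup_{M\in\cM_N}C_R(M)=0 .
\label{pure}
\end{equation}
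It is \emph{separated} if distinct members are at distance at least some $\epsilon>0$ independent of $N$, so that no state is counted twice. We write $Z_\cM=\sum_{M\in\cM_N}e^{-\beta\Gamma(M)}$.

Our main result consists of three statements, valid at every $T>0$.

(i) \emph{Every separated family of pure solutions satisfies $Z_\cM\le Z\,e^{o(N)}$. For every $\eta>0$ there is one with $Z_\cM\ge Z\,e^{-\eta N}$ for all large $N$.}

(ii) \emph{The quantity $F_{hs}=\E\,\Gamma(M)$ is the same, up to $o(N)$, for all labels $M$, and every label satisfies}
\begin{equation}
S(M)\ge I(\phi;M)\ge\beta(F_{hs}-F)-o(N).
\label{lowS}
\end{equation}

(iii) \emph{The configurations can be partitioned into cells $\Omega_\alpha$, with profiles $M^\alpha$, so that $M=M^\alpha$ on $\Omega_\alpha$ is a label and the weights $w_\alpha=\mu(\Omega_\alpha)=Z_\alpha/Z$ obey}
\begin{align}
-\sum_\alpha w_\alpha\log w_\alpha&=\beta(F_{hs}-F)+o(N),\label{main}\\
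\sum_\alpha w_\alpha\big|\log Z_\alpha+\beta\Gamma(M^\alpha)\big|&=o(N),\label{weights}\\
\sum_\alpha w_\alpha\sum_x\big|\mu(\phi_x=\cdot\,|\,\Omega_\alpha)-M^\alpha_x\big|^2&=o(N).\label{magn}
\end{align}

Thus (\ref{mon}) holds, and a typical cell has the free energy and the magnetizations of its TAP solution. The proof has four steps. We show that labels are pure solutions, bound the entropy of a pure state from above, bound it from below, and conclude by a packing argument.

We begin with the local law of a label. For a set $\cE$ of interactions, an $\cE$-ball is a ball of the graph that keeps only the interactions in $\cE$. Call a random pair $(M,\phi)$ \emph{$\cE$-typical} if
\begin{equation}
\sum_x\E\big[g_x(M,\phi)-\langle g_x(M,\cdot)\rangle_M\big]=o(N)
\label{typ}
\end{equation}
for every fixed $r$ and all uniformly bounded, equicontinuous functions $g_x$ of the values of $(M,\phi)$ on the $\cE$-ball of radius $r$ around $x$. When $\cE$ contains all interactions we just say typical.

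Let $M$ be a label, and fix $x$ and $r\ge1$. For $y$ within distance $r$ of $x$, let $\tilde M_y$ be the law of $\phi_y$ under $\mu$ given the spins at distance $\ge R+r$ from $x$. By the converse stated above, the conditional law of the whole ball of radius $r$ is $P_{\tilde M}$, and $f_x(\tilde M)=0$. The $x$-th term of (\ref{typ}) therefore vanishes when $M$ is replaced by $\tilde M$. The conditioning that defines $\tilde M_y$ lies between those that define $M^R_y$ and $M^{R+2r}_y$, so
$\E|\tilde M_y-M^R_y|^2\le\E|M^{R+2r}_y-M^R_y|^2$.
By (\ref{label}), the cost per site of the replacement vanishes as $N\to\infty$ and then $R\to\infty$. Hence $(M,\phi)$ is typical and $\E\|f(M)\|\to0$. Applying (\ref{typ}) to $g_x=|M^R_x[\phi]-M_x|^2$ and using (\ref{link}), we obtain
\begin{equation}
\lim_{R\to\infty}\limsup_{N\to\infty}\E\,C_R(M)=0 .
\label{avpure}
\end{equation}

Two operations preserve typicality. First, an $\cE$-typical pair is $\cE'$-typical for $\cE'\subset\cE$, because an $\cE'$-ball is a subtree of an $\cE$-ball. The second is a \emph{block move}: choose disjoint $\cE$-balls of radius $R$ and redraw their interiors independently from $P_M$, given their spheres. Averaging over this move turns a test function of radius $r$ into one of radius $r+2R$ with the same $P_M$-average, so (\ref{typ}) persists.

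The second step is the following bound. \emph{If $(M,\phi)$ is typical and (\ref{avpure}) holds, then}
\begin{equation}
S(\phi\,|\,M)\le\E\,S_B(M)+o(N).
\label{upper}
\end{equation}
We prove it by removing the interactions and showing that each removal releases an entropy close to $I_a$.

Fix $R$. Divide the interactions into a bounded number of classes, so that two interactions of one class are at distance more than $2R$. Suppose that $(M,\phi)$ is $\cE$-typical, and let $\cE'$ be $\cE$ with one class removed. For $a$ in this class, the $\cE'$-balls of radius $R$ centred on the spins of $a$ are disjoint. Let $V$ be the union of their interiors, $Y$ the union of their spheres, and $Q$ the product of the measures $P_M$ on them. Together with $a$ they form a tree, on which $P_M$ equals $P=\rho_aQ$. Apply the block move to these balls, for all $a$ in the class. This gives an $\cE'$-typical pair $(M,\phi')$. Writing $\phi_{out}$ for the spins that are not redrawn, we have
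\begin{align*}
S(\phi'|M)&=S(\phi_{out}|M)+\sum_a\E\,S\big(Q(\cdot\,|\phi_Y)\big),\\
S(\phi|M)&\le S(\phi_{out}|M)-\sum_a\E\log P(\phi_V|\phi_Y).
\end{align*}
By $\cE$-typicality both sums may be evaluated under $P$, at a cost $o(N)$. Each ball separately has the same law under $P$ and $Q$, and $Q$ is a product over the balls. Hence $\langle S(Q(\cdot|\phi_Y))\rangle_P=-\langle\log Q(\phi_V|\phi_Y)\rangle_P$. Subtracting,
\begin{equation}
S(\phi'|M)-S(\phi|M)\ge\sum_a\E\big[I_a-D(P_Y\|Q_Y)\big]-o(N).
\end{equation}
The ratio of the marginals on $Y$ is $P_Y/Q_Y=\sum_s\rho_a(s)\prod_{x\in a}Q(\phi_x=s_x|\phi_Y)$. It equals one when the conditional laws are replaced by the $M_x$. Therefore
$D(P_Y\|Q_Y)\le\langle(P_Y/Q_Y-1)^2\rangle_Q\le C\sum_{x\in a}c^R_x$.

Now remove all the classes in turn. The final pair is $\emptyset$-typical, so its conditional entropy is at most $-\sum_x\E\log M_x(\phi_x)=\sum_x\E S(M_x)+o(N)$. For the original pair this gives $S(\phi|M)\le\E S_B+CN\,\E C_R+o(N)$. Letting $R\to\infty$ proves (\ref{upper}).

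The third step shows that every pure solution is realized by enough configurations. \emph{If $M$ is a deterministic sequence of profiles satisfying (\ref{avpure}), there are measures $\nu$ with}
\begin{equation}
S(\nu)\ge S_B(M)-o(N)
\label{lower}
\end{equation}
\emph{and local law $P_M$.} Having a given local law means that, for each fixed $r$, the total variation distance to that law on a ball of radius $r$, averaged over the centre, tends to zero.

We build $\nu$ by inserting the interactions a few at a time and letting the spins relax in between. This is the pattern of sampling algorithms for random graphs \cite{eft}. Since our graph is fixed, we let the spins decide which interactions are inserted, in the manner of the Edwards--Sokal coupling \cite{es}. The process carries a random set $\cE$ of inserted interactions. We say that $(\cE,\phi)$ is \emph{at level $\theta$} if its local law is
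\begin{equation}
\prod_xM_x(\phi_x)\prod_{a\in\cE}\theta\rho_a(\phi)\prod_{a\notin\cE}(1-\theta).
\label{level}
\end{equation}
Independent spins with $\cE=\emptyset$ are at level $0$ and have entropy $\sum_xS(M_x)$. Fix $\delta>0$ with $\delta\rho_a\le1/2$. We show how to pass from level $\theta$ to level $\theta'=\theta+(1-\theta)\delta$.

Insert each $a\notin\cE$ independently with probability $\delta\rho_a(\phi)$, and call the enlarged set $\cE'$. The local law of $(\cE',\phi)$ is
\begin{equation}
\prod_xM_x(\phi_x)\prod_{a\in\cE'}\theta'\rho_a\prod_{a\notin\cE'}(1-\theta')\,\frac{1-\delta\rho_a}{1-\delta}.
\label{half}
\end{equation}
We have $S(\phi|\cE')\ge S(\phi|\cE)-I(\phi;\cE'|\cE)$. The mutual information is at most the mean relative entropy of the insertions with respect to coins of bias $\delta$. For one interaction this relative entropy is at most $\delta\rho_a\log\rho_a+\delta(1-\delta\rho_a)(1-\rho_a)/(1-\delta)$. Its mean under $\prod_{x\in a}M_x$ is $\delta I_a+O(\delta^2)$. Thus
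\begin{equation}
S(\phi|\cE')\ge S(\phi|\cE)-(\theta'-\theta)\Big(\sum_aI_a+C\delta N\Big)-o(N).
\label{loss}
\end{equation}

It remains to erase the last factors in (\ref{half}). Under $\prod_xM_x$ each of them has mean one given any single spin. Consequently, under (\ref{half}) and given $\cE'$, every connected subtree of $\cE'$ already has the law $P_M$. Only the correlations between different components are wrong. We remove them by a dynamics acting inside the components, using a quantitative form of the fact that pure states are ergodic \cite{hs}.

Fix $r$, $R$ and $\ell$. Colour the sites with a bounded number $\chi$ of colours, so that balls of radius $R+2r$ around sites of one colour are disjoint. Let $\Pi_i$ be the block move on the $\cE'$-balls of that radius centred on colour $i$. Apply $\ell$ times the sweep $U=\Pi_1\cdots\Pi_\chi\Pi_\chi\cdots\Pi_1$. This has finite range, so it can be analysed on a large finite subtree of $\cE'$, keeping only the blocks inside that subtree. There the $\Pi_i$ are orthogonal projections in $L^2(P_M)$, and $0\le U\le1$.

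Let $b$ be one of the $\cE'$-connected pieces of a ball of radius $r$ of the full graph. Let $x\in b$, and let $g$ be a function of $\phi_b$ with $|g|\le1$ and $\langle g\rangle_M=0$. Denote by $\Pi$ the conditional expectation given the spins outside the interior of the block centred at $x$. These spins are at distance at least $R$ from $b$. The conditional law of $\phi_b$ is $P_{\tilde M}$, where the conditional marginals $\tilde M_y$ are bounded away from zero and satisfy $\langle|\tilde M_y-M_y|^2\rangle_M\le c^R_y$. Hence $\|\Pi g\|_2\le\omega_r(\sum_{y\in b}c^R_y)$, with a bounded modulus of continuity $\omega_r$ that does not depend on $R$.

Put $g_0=U^{2\ell}g$ and $g_i=\Pi_ig_{i-1}$. By Pythagoras' theorem and the spectral theorem,
\[
\sum_{i=1}^{\chi}\|g_{i-1}-g_i\|_2^2=\langle g_0\,(1-U)g_0\rangle_M\le\max_{0\le z\le1}z^{4\ell}(1-z)\le\frac1{4\ell}.
\]
If $i$ is the colour of $x$ then $\Pi g_i=g_i$, so $\|(1-\Pi)g_0\|_2\le\|g_0-g_i\|_2\le\sqrt{\chi/4\ell}$. It follows that
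\begin{equation}
\|U^\ell g\|_2^2=\langle g\,g_0\rangle_M\le\omega_r\Big(\sum_{y\in b}c^R_y\Big)+\sqrt{\chi/4\ell}.
\label{erg}
\end{equation}
Averaged over the centre of the ball, the right side is small for large $N$ if we take first $R$ and then $\ell$ large. So, given $\cE'$ and the initial spins, the final law of each piece is on average close to $P_M$. The pieces are conditionally independent, because the absence of short loops makes their $\cE'$-neighbourhoods disjoint. Their joint law is therefore close to the product of the $P_M$, as (\ref{level}) requires. Letting $r$, $R$ and $\ell$ grow slowly with $N$ yields a pair at level $\theta'$.

This relaxation costs no entropy. The moves preserve the measure proportional to $\prod_xM_x\prod_{a\in\cE'}\rho_a$ on the whole graph, so the relative entropy with respect to it cannot increase. The mean of $\sum_x\log M_x(\phi_x)+\sum_{a\in\cE'}\log\rho_a$ equals $\theta'\sum_aI_a-\sum_xS(M_x)+o(N)$ both before and after the relaxation. Hence $S(\phi|\cE')$ decreases by at most $o(N)$.

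After $j$ rounds the level is $1-(1-\delta)^j$, and (\ref{loss}) gives $S(\phi)\ge S(\phi|\cE)\ge S_B-C\delta N-o(N)$. Letting $\delta\to0$ and $j\delta\to\infty$ slowly with $N$ proves (\ref{lower}).

We can now count. Let $\cM$ be a family of pure solutions with separation $\epsilon$. For fixed $R$ the basins
\[
\Omega(M)=\{\phi:\ \|M^R[\phi]-M\|<\epsilon/2\},\qquad M\in\cM_N,
\]
are disjoint. Take any sequence $M\in\cM_N$ and its measures $\nu$. By (\ref{link}) and Markov's inequality, $\nu$ gives mass at most $\zeta=4C_R(M)/\epsilon^2+o(1)$ to the complement of $\Omega(M)$. Conditioning $\nu$ on $\Omega(M)$ lowers its entropy by at most $\zeta N\log k+\log2$ and changes its mean energy by at most $C\zeta N$. For large $R$, the Gibbs variational principle and (\ref{lower}) then give
\[
\log\sum_{\phi\in\Omega(M)}e^{-\beta H[\phi]}\ge-\beta\Gamma(M)-C\zeta N-o(N).
\]
This is uniform over $\cM_N$, since the sequence was arbitrary. Summing over $M$ and letting $R\to\infty$ gives $Z_\cM\le Ze^{o(N)}$, the first half of (i).

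Any two labels are at distance $o(1)$ in mean square, so $F_{hs}$ is well defined. Typicality gives $\E H[\phi]=\E\sum_a\langle h_a\rangle_M+o(N)$, and hence
\begin{equation}
\beta(F_{hs}-F)=S(\mu)-\E\,S_B(M)+o(N).
\label{diff}
\end{equation}
Together with (\ref{upper}) this proves (ii).

For the rest, start from the label $M=M^{R_N}[\phi]$ and fix $\epsilon>0$. By (\ref{avpure}) there are radii $r_j$, and a sequence $j_N\to\infty$, such that $\E C_{r_j}(M)\le\epsilon4^{-j}$ for $1\le j\le j_N$. Call a value of $M$ good if $\|f\|\le(\E\|f\|)^{1/2}$ and $C_{r_j}\le2^{-j}$ for all $j\le j_N$. The good values satisfy (\ref{pure}) and have total probability at least $1-\epsilon-o(1)$. Let $\cM^\epsilon$ be a maximal $\epsilon$-separated set of good values, and let $M^\epsilon$ be its point nearest to $M$. Then $\E\|M^\epsilon-M\|^2\le\epsilon^2+2\epsilon+o(1)$. The variational principle on $\cM^\epsilon$ and the first half of (i) give
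\begin{equation}
S(M^\epsilon)-\beta\,\E\Gamma(M^\epsilon)\le\log Z_{\cM^\epsilon}\le\log Z+o(N).
\label{sand}
\end{equation}
If $\epsilon\to0$ slowly with $N$, then (\ref{sand}) still holds and $M^\epsilon$ is a label. By (ii) its left side is then at least $\log Z-o(N)$, so both inequalities are equalities up to $o(N)$. This proves (\ref{main}), with the level sets of $M^\epsilon$ as cells. It also proves the second half of (i). Otherwise, for some $\eta$ and every $\epsilon$, we would have $Z_{\cM^\epsilon}<Ze^{-\eta N}$ for infinitely many $N$. The same argument along a diagonal subsequence would then give a contradiction.

To obtain (\ref{weights}), put $y_\alpha=-\beta\Gamma(M^\alpha)-\log Z_\alpha$. Equation (\ref{main}) says that $\sum_\alpha w_\alpha y_\alpha=o(N)$. By Jensen's inequality, $\sum_\alpha w_\alpha\max(y_\alpha,0)\le\log(1+Z_{\cM^\epsilon}/Z)=o(N)$. Hence $\sum_\alpha w_\alpha|y_\alpha|=o(N)$.

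For (\ref{magn}), write $M$ for the label just constructed. By (\ref{main}) and (\ref{diff}) it saturates (\ref{upper}). A block move on disjoint balls of radius $R$, with centres in a set $X$, therefore raises $S(\phi|M)$ by at most $o(N)$. By typicality the increase equals, up to $o(N)$, the mean relative entropy of the law of the interiors given $(\phi_{out},M)$ with respect to the product law from which they are redrawn. Superadditivity of relative entropy and Pinsker's inequality give $\sum_{x\in X}\E|\mu(\phi_x=\cdot|\phi_{out},M)-p^R_x|^2=o(N)$. By typicality and Jensen's inequality,
\[
\sum_{x\in X}\E|\mu(\phi_x=\cdot\,|M)-M_x|^2\le2\sum_{x\in X}\E c^R_x+o(N).
\]
Partition the sites into boundedly many such sets $X$, sum, and let $R\to\infty$. This completes the proof.

Let us discuss what has been obtained. The states are metastable. After any fixed number of parallel heat-bath sweeps for $H$, a label is still a label: the sweeps preserve $\mu$, they preserve typicality because $\E\|f\|\to0$, and (\ref{link}) and (\ref{avpure}) then give (\ref{label}). Next, (\ref{main}) implies $F_{hs}\ge F-o(N)$. A liquid branch continued below the zero of its configurational entropy thus cannot describe equilibrium on any of these graphs. Finally, every estimate above is an average of bounded local terms. The results therefore also hold when the short loops can be removed by deleting $o(N)$ interactions, as in random regular graphs, with $\Gamma$, $f$ and $C_R$ defined on the pruned graph.

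The restriction to pure solutions cannot be dropped. Take Ising spins with $2N$ three-spin couplings $\pm1$, on a graph without short loops. There are $2^{2N}$ choices of signs and only $2^N$ configurations. So for some choice, and some constant $c>0$, every configuration violates at least $cN$ couplings. Then $\log Z\le N\log2+2\beta N(1-c)$. The uniform profile solves $f=0$ exactly and has $-\beta\Gamma=N\log2+2N\log\cosh\beta$. For $c\beta>\log2$, this single solution outweighs $Z$ exponentially.

We now solve a model without disorder. For $n\ge2$ let $G$ be the subgroup of $SL_2(\mathbb Z/2^n\mathbb Z)$ generated by
\[
A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
Put an Ising spin on each of its $N=|G|$ elements and take
\begin{equation}
H[\phi]=-\sum_{x\in G}\phi_x\,\phi_{xA}\,\phi_{xB}.
\label{model}
\end{equation}
All couplings are equal, and all sites are equivalent under left multiplication. With commuting generators this would be the Newman--Moore model \cite{nm}. Similar ferromagnets on random graphs were studied with the cavity method in \cite{franz}.

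The graph has no short loops, by the argument of Margulis \cite{marg}. It covers the graph with two vertices and three edges marked $1,A,B$. A loop of length $L$ therefore gives a nontrivial reduced word in $A,B$, of length at most $L$, that equals the identity modulo $2^n$. Over the integers $A$ and $B$ generate a free group (Sanov's theorem), and the entries of such a word are at most $3^L$ in modulus. Hence $3^L+1\ge2^n$.

The thermodynamics is trivial. In variables modulo 2, the map from the spins to the plaquettes $\tau_x=\phi_x\phi_{xA}\phi_{xB}$ is the action of the element $1+A+B$ of the group algebra $\mathbb F_2[G]$. The group $G$ lies in the kernel of reduction modulo 2, so its order is a power of 2. The augmentation ideal of such a group algebra is nilpotent, and it contains $A+B$. Thus $1+A+B$ is invertible. It follows that $Z=(2\cosh\beta)^N$ and that the $\tau_x$ are independent, with mean $t=\tanh\beta$.

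The pinned profile is computed by the usual recursion on a tree. Multiply each cavity magnetization by the value of the spin to which it refers. The recursion then starts from $v=1$ on the sphere and reads
\begin{equation}
u=t\,\tau\,v_1v_2,\qquad v=\frac{u_1+u_2}{1+u_1u_2},
\label{rec}
\end{equation}
where indices denote independent copies. It involves only the $\tau$'s, so the limits $q_R$ exist along the whole sequence $n\to\infty$. This is the recursion for reconstruction on a tree \cite{mm}, and we use three standard facts about it \cite{ru}. The laws of $u$ and $v$ converge under iteration. Given $|v|$, the sign of $v$ is positive with probability $(1+|v|)/2$, and likewise for $u$. The limit $q=\E v^2$ is non-decreasing in $t$. Let $T_C$ be the supremum of the temperatures at which $q>0$.

\emph{For the model (\ref{model}), at every $T>0$, and with the limiting laws of (\ref{rec}),}
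\begin{equation}
s_{hs}\equiv\lim_{n\to\infty}\frac{\Shs}{N}=2\,\E\log(1+t\tau v_1v_2v_3)-\E\log(1+u_1u_2+u_2u_3+u_3u_1).
\label{exact}
\end{equation}
\emph{All but a vanishing fraction of the Gibbs measure is carried by $e^{Ns_{hs}+o(N)}$ states, each of weight $e^{-Ns_{hs}+o(N)}$. Moreover $0.39<T_C<0.64$, and}
\begin{equation}
s_{hs}=0\quad(T>T_C),\qquad s_{hs}\ge\frac1{64\cosh^4\beta}\quad(0<T<T_C).
\label{jump}
\end{equation}

To derive (\ref{exact}) we use (\ref{diff}), with $S_B=\sum_aS(M_a)-2\sum_xS(M_x)$ and $S(\mu)/N=\log2-\E\log(1+t\tau)$. As in the first step, $M$ may be replaced locally by conditional laws given distant spins. Put $\Lambda=\E\log(1+t\tau v_1v_2v_3)$, and let $\Lambda'$ be the last expectation in (\ref{exact}). The site and plaquette averages converge to
\begin{align*}
\E S(M_a)&=3\log2-\E\log(1+t\tau)-3\,\E\log(1+v)+\Lambda,\\
\E S(M_x)&=\log2-3\,\E\log(1+u)+\Lambda'\\
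&=\log2-\E\log(1+u)-\E\log(1+v)+\Lambda .
\end{align*}
In the last line two of the three incoming $u$'s have first been combined into a $v$. Writing $2\E S(M_x)$ as three times the last line minus the previous one gives $s_{hs}=2\Lambda-\Lambda'$.

For fixed $R$, the same change of signs makes $\Gamma(M^R[\phi])$ a sum of bounded finite-range functions of the independent $\tau$'s. Its variance is therefore $O(N)$. Hence $\Gamma(M)=F_{hs}+o(N)$ in probability for any label, and (\ref{weights}) gives the statement on the number and weights of the states.

We next locate $T_C$. Averaging over the signs of $u_1$ and $u_2$ gives
\[
\E(1-v^2)=\E\,\frac{(1-u_1^2)(1-u_2^2)}{1-u_1^2u_2^2}\ge(1-t^2q^2)^2 .
\]
If $q>0$ this implies $1\le2t^2q-t^4q^3\le t\sqrt{32/27}$. Thus $q\ge1/2$ and $t^2\ge27/32$, whence $T_C<0.64$.

In the other direction, let $b_u=\E\sqrt{1-u^2}$ and $b_v=\E\sqrt{1-v^2}$. The same average over signs shows that the second equation in (\ref{rec}) gives $b_v=b_u^2$. The first gives $1-b_u\ge(1-1/\cosh\beta)(1-b_v)^2$, because $1-\sqrt{1-y^2z^2}\ge(1-\sqrt{1-y^2})(1-\sqrt{1-z^2})$ for $|y|,|z|\le1$. If $\cosh\beta\ge32/5$, then $b_v\le1/9$ implies $b_u\le1/3$, which implies $b_v\le1/9$ at the next step. Since $b_v=0$ initially, $q\ge1-b_v\ge8/9$. Hence $T_C>0.39$.

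It remains to prove (\ref{jump}). For $T>T_C$ we have $u=v=0$, and (\ref{exact}) vanishes. For $T<T_C$ take the label of (iii). The independence of the $\tau_a$ and Pinsker's inequality give
\[
S(M)\ge\sum_aI(\tau_a;M)\ge\frac12\sum_a\E\big(\E[\tau_a|M]-t\big)^2 .
\]
Let $d_a=\langle\tau_a\rangle_M-t$. The last sum is at least $\sum_a\E[2(\tau_a-t)d_a-d_a^2]$, which equals $\sum_a\E d_a^2+o(N)$ by typicality. In the limit $d_a=(1-t^2)z/(1+tz)$ with $z=\tau v_1v_2v_3$. So the average of $\E d_a^2$ is at least $(1-t^2)^2q^3/4$. With $q\ge1/2$ this proves (\ref{jump}).

The entropy of the states thus jumps at $T_C$, with no singularity in $F$. By the inequalities of \cite{ms}, the Glauber relaxation time of a spin stays bounded, at every fixed accuracy, if and only if its point-to-set length does. So $T_C$ is also the kinetic transition temperature of (\ref{model}).

Several questions remain. In our example $s_{hs}$ is positive throughout $0<T<T_C$, so the calorimetric temperature $T_G$ is zero. To prove $T_G>0$ on an explicit graph, one would have to compute $F$ when there are more interactions than spins; (\ref{main}) would still apply. We have shown that the lifetimes of the states diverge, but not that the barriers between them are extensive. Finally, the proof uses the absence of short loops throughout. It says nothing about finite-dimensional models such as the $O(N)$ theory of \cite{mon}, where states are expected to have finite lifetimes and would have to be counted at finite $R$.

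\begin{thebibliography}{99}
\bibitem{kw} T.R. Kirkpatrick and P.G. Wolynes, Phys. Rev. B {\bf 36}, 8552 (1987).
\bibitem{mon} R. Monasson, Phys. Rev. Lett. {\bf 75}, 2847 (1995).
\bibitem{tap} D.J. Thouless, P.W. Anderson and R.G. Palmer, Phil. Mag. {\bf 35}, 593 (1977).
\bibitem{mp} M. M\'ezard and G. Parisi, Eur. Phys. J. B {\bf 20}, 217 (2001).
\bibitem{mm} M. M\'ezard and A. Montanari, J. Stat. Phys. {\bf 124}, 1317 (2006).
\bibitem{subag} E. Subag, Invent. Math. {\bf 210}, 135 (2017); W.-K. Chen, D. Panchenko and E. Subag, Comm. Pure Appl. Math. {\bf 76}, 1329 (2023). On the TAP complexity see also J. Boursier, arXiv:2604.20660 and arXiv:2607.29330.
\bibitem{csp} S. Cocco, O. Dubois, J. Mandler and R. Monasson, Phys. Rev. Lett. {\bf 90}, 047205 (2003); M. M\'ezard, F. Ricci-Tersenghi and R. Zecchina, J. Stat. Phys. {\bf 111}, 505 (2003); V. Bapst, A. Coja-Oghlan, S. Hetterich, F. Ra{\ss}mann and D. Vilenchik, Commun. Math. Phys. {\bf 341}, 543 (2016).
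\bibitem{cp} A. Coja-Oghlan and W. Perkins, {\it Spin systems on Bethe lattices}, arXiv:1808.03440.
\bibitem{shriver} C. Shriver, {\it Equilibrium and nonequilibrium Gibbs states on sofic groups}, arXiv:2305.11803.
\bibitem{dms} A. Dembo and A. Montanari, arXiv:0804.4726; A. Dembo, A. Montanari and N. Sun, arXiv:1110.4821.
\bibitem{ap} T. Austin and M. Podder, arXiv:1705.03589.
\bibitem{placke} B. Placke, G.M. Sommers, N.P. Breuckmann, T. Rakovszky and V. Khemani, arXiv:2507.13342.
\bibitem{fp} S. Franz and G. Parisi, Phys. Rev. Lett. {\bf 79}, 2486 (1997).
\bibitem{bb} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. {\bf 121}, 7347 (2004).
\bibitem{ms} A. Montanari and G. Semerjian, J. Stat. Phys. {\bf 125}, 23 (2006).
\bibitem{yfw} J.S. Yedidia, W.T. Freeman and Y. Weiss, IEEE Trans. Inf. Theory {\bf 51}, 2282 (2005).
\bibitem{eft} C. Efthymiou, SIAM J. Comput. {\bf 45}, 2087 (2016); C. Wang, Y. Yin, Y. Yu and Y. Zhang, arXiv:2612.37672.
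\bibitem{es} R.G. Edwards and A.D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{hs} R. Holley and D. Stroock, Z. Wahrsch. Verw. Gebiete {\bf 35}, 87 (1976).
\bibitem{nm} M.E.J. Newman and C. Moore, Phys. Rev. E {\bf 60}, 5068 (1999).
\bibitem{franz} S. Franz, M. M\'ezard, F. Ricci-Tersenghi, M. Weigt and R. Zecchina, Europhys. Lett. {\bf 55}, 465 (2001).
\bibitem{marg} G.A. Margulis, Combinatorica {\bf 2}, 71 (1982).
\bibitem{ru} T. Richardson and R. Urbanke, {\it Modern Coding Theory} (Cambridge University Press, 2008), Chap.~4.
\end{thebibliography}

\end{document}
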